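# $L^2$-Betti numbers of hypersurface complements, by cutting a pencil along a tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maxim proved that the complement of an affine hypersurface in general position at infinity has at most one nonzero $L^2$-Betti number. We prove this by a short induction on dimension. The proof needs neither the Lefschetz theorem for the link at infinity, nor the Milnor fibration, nor Lück's mapping torus theorem. Its only $L^2$-computation is that of a circle. The same induction gives Maxim's finiteness theorem for the infinite cyclic cover.

## 1. Statement and background

Let $X=\{f=0\}\subset\mathbb C^n$ be a reduced hypersurface of degree $d\ge1$, and put $M=\mathbb C^n\setminus X$. Let $\bar X\subset\mathbb P^n$ be the closure of $X$, and let $H=\{x_0=0\}$ be the hyperplane at infinity. As usual, $X$ is *in general position at infinity* if $H$ is transverse to every stratum of some complex algebraic Whitney stratification of $\bar X$. The singularities of $X$ are arbitrary.

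Let $\phi=f_*\colon\pi_1(M)\to\pi_1(\mathbb C^*)=\mathbb Z$. An epimorphism $\alpha\colon\pi_1(M)\to\Gamma$ is *admissible* if $\phi$ factors through it. Via $\alpha$, the group von Neumann algebra $\mathcal N\Gamma$ is a local coefficient system on $M$, and
$$b_i^{(2)}(M,\alpha)=\dim_{\mathcal N\Gamma}H_i(M;\mathcal N\Gamma).$$

A *meridian at infinity* is a small loop going once around $H$ near a point of $H\setminus\bar X$. Since $H\setminus\bar X$ is connected, its class $\mu\in\pi_1(M)$ is well defined up to conjugation and inversion. Since $f$ has a pole of order $d$ along $H$, we have $\phi(\mu)=\pm d$. So $\alpha(\mu)$ has infinite order whenever $\alpha$ is admissible.

**Theorem 1.** *Let $X$ be in general position at infinity. Let $\alpha\colon\pi_1(M)\to\Gamma$ be an admissible epimorphism or, more generally, any epimorphism such that $\alpha(\mu)$ has infinite order. Then*
$$b_i^{(2)}(M,\alpha)=\begin{cases}0,& i\ne n,\\ (-1)^n\chi(M),& i=n.\end{cases}$$
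*In particular, $(-1)^n\chi(M)\ge0$.*

**Theorem 2.** *Let $X$ be in general position at infinity and let $\alpha$ be admissible. Let $\widetilde M$ be the infinite cyclic cover defined by $\phi$, and let $\tilde\alpha\colon\pi_1(\widetilde M)\to\widetilde\Gamma=\alpha(\ker\phi)$ be the restriction of $\alpha$. Then $b_i^{(2)}(\widetilde M,\tilde\alpha)<\infty$ for $i<n$.*

### Previous proofs

For admissible $\alpha$, both theorems are due to Maxim [Ma14]. Earlier, Davis, Januszkiewicz and Leary [DJL] treated hyperplane arrangements, and Friedl, Leidy and Maxim [FLM] treated plane curves. The difficulty lies in degrees $i<n$, where Maxim's proof has three steps.

1. A Lefschetz theorem for quasi-projective varieties shows that $(M,M^\infty)$ is $(n-1)$-connected, where $M^\infty$ is the complement of the link at infinity (see [DL, §4.1]).
2. Stratified transversality identifies $M^\infty$, up to homotopy, with the total space of a Milnor fibration.
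3. Lück's theorem on mapping tori [Lü, Theorem 1.39] shows that the $L^2$-Betti numbers of $M^\infty$ vanish.

This is the simplest earlier proof I know. The later treatment of Novikov homology in [FM] also passes through steps 1 and 2, and [LMW1, §2] puts the method in a general framework. Related results for Alexander modules and for local systems of finite rank have proofs by perverse sheaves [Ma06, CDO].

### What is new

The contribution of this note is the proof. Project $M$ to $\mathbb C$ by a general linear function, and join the bad values by a tree. Over the tree, $M$ is assembled from hyperplane sections. All of these, including the bad ones, inherit the hypothesis at infinity, so induction applies to them. Off the tree, $M$ is homotopy equivalent to a *product* with a circle, because $\infty$ is not a bad value.

Thus the Lefschetz theorem is replaced by two exact sequences of pairs, and the mapping torus theorem by the homology of a circle. The link at infinity and the Milnor fibration do not appear. The weaker hypothesis on $\alpha$ in Theorem 1 is a by-product.

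Several ideas have antecedents. Pencil arguments go back to Lefschetz and Zariski; see [Ch] for complements, and [No] for vanishing theorems proved by induction over linear projections. The use of circle factors appears in [DJL]. For hyperplane arrangements and rank one $\mathbb Z$-local systems, Liu, Maxim and Wang [LMW2] also combine induction with a pencil containing $H$. They work over a small punctured disc at $\infty$, and return to $M$ by perverse sheaves and Artin vanishing. Here cutting along the tree does that job.

### Standard facts used

Besides elementary algebraic topology and the theorems of Bertini and Chevalley, we use three textbook facts. Each also underlies the earlier proof, the third in its step 2.

**(F1)** The function $\dim_{\mathcal N\Gamma}$ takes values in $[0,\infty]$, is defined on all $\mathcal N\Gamma$-modules, and is additive on short exact sequences. Also $\dim_{\mathcal N\Gamma}\mathcal N\Gamma=1$. See [Lü, Theorem 6.7].

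**(F2)** A smooth complex affine variety of dimension $k$ has the homotopy type of a finite CW complex of dimension at most $k$ [AF], [Di, §1.6]. The dimension bound plays no part in our argument for $i<n$.

**(F3)** If two Whitney stratified closed subsets of a manifold have mutually transverse strata, the intersections of the strata form a Whitney stratification. A smooth map that is proper on a closed Whitney stratified set, and is a submersion on each stratum, is locally trivial on that set by homeomorphisms preserving the strata (Thom's first isotopy lemma). See [GWPL, Ch. I, §1 and Ch. II, Theorem 5.2].

## 2. Cutting, and circle factors

Fix $X$ and $\alpha$ as in Theorem 1. For a space $Y$ with a map to $M$, usually an inclusion, write $H_i(Y)$ for homology with the pulled-back coefficients $\mathcal N\Gamma$. Put $b_i(Y)=\dim_{\mathcal N\Gamma}H_i(Y)$. These numbers are homotopy invariant, add over finite disjoint unions, and vanish for $i<0$.

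Let $N\subset M$ be a submanifold. Let $Z\subset N$ be a submanifold of real codimension $c$ that is closed as a subset and has trivial normal bundle. Excision to a tubular neighbourhood $Z\times\mathbb R^c$ gives $H_i(N,N\setminus Z)\cong H_{i-c}(Z)$. The exact sequence of the pair and (F1) then give
$$b_i(N)\le b_i(N\setminus Z)+b_{i-c}(Z).\tag{1}$$

**Lemma 3.** *Let $K$ be a finite CW complex, and let $K\times S^1\to M$ be a map under which each circle $\{y\}\times S^1$ is freely homotopic to a meridian at infinity. Then $b_i(K\times S^1)=0$ for all $i$.*

*Proof.* Build $K$ one cell at a time, and choose a point $y_e$ in each open cell $e$. When $e$ is attached to a subcomplex $K'$, excision gives
$$H_i\big((K'\cup e)\times S^1,\,K'\times S^1\big)\cong H_{i-\dim e}(\{y_e\}\times S^1).$$
Hence
$$b_i(K\times S^1)\le\sum_e b_{i-\dim e}(\{y_e\}\times S^1).\tag{2}$$

Each circle has cellular chain complex $\mathcal N\Gamma\xrightarrow{\,g-1\,}\mathcal N\Gamma$, where $g\in\Gamma$ has infinite order. If $(g-1)a=0$, every vector in the image of the operator $a$ is a $g$-invariant square-summable function on $\Gamma$. Such a function is zero, because the orbits of $g$ are infinite. So $g-1$ is injective, and by (F1) its cokernel has dimension $1-1=0$. Every term on the right of (2) therefore vanishes. ∎

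## 3. The pencil

Let $\mathcal S$ be the given stratification of $\bar X$, together with the open stratum $\mathbb P^n\setminus\bar X$. A linear subspace of $\mathbb P^n$ is *$\mathcal S$-transverse* if it is transverse in $\mathbb P^n$ to every stratum. The empty subspace counts as $\mathcal S$-transverse.

Call an affine subspace $P\subset\mathbb C^n$ *good* if its part at infinity $P_\infty=\bar P\cap H$ is $\mathcal S$-transverse. The hypothesis on $X$ says exactly that $\mathbb C^n$ is good.

**Lemma 4.** *Let $P$ be good, with $\dim P\ge1$. There are a linear form $\ell(x_1,\dots,x_n)$, nonconstant on $P$, and a finite set $B\subset\mathbb C$ with the following properties.*

*(a) For every $t\in\mathbb C$, the slice $P_t=P\cap\{\ell=t\}$ is good.*

*(b) Put $A=P_\infty\cap\{\ell=0\}$. The map*
$$\lambda=\ell/x_0\colon\ \bar P\setminus(A\cup\bar X)\longrightarrow\mathbb P^1$$
*is a locally trivial bundle over $\mathbb P^1\setminus B$, a set which contains $\infty$.*

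*Proof.* (a) By Bertini's theorem, for general $\ell$ the hyperplane $A$ of $P_\infty$ is transverse in $P_\infty$ to all the manifolds $S\cap P_\infty$, $S\in\mathcal S$. (If $P$ is a line, $A$ is empty.) For $p\in A\cap S$, the space $T_pA+T_pS$ then contains $T_pP_\infty+T_pS=T_p\mathbb P^n$. So $A$ is $\mathcal S$-transverse. Every $P_t$ has $A$ as its part at infinity, and hence is good.

(b) The hyperplanes of $\bar P$ in the pencil defined by $\ell$ and $x_0$ are $\Lambda_t=\bar P_t$ for $t\in\mathbb C$, and $\Lambda_\infty=P_\infty$. Let $B$ be the set of $t\in\mathbb P^1$ for which $\Lambda_t$ is not $\mathcal S$-transverse. By Chevalley's theorem $B$ is constructible, so it is finite or cofinite. By Whitney's condition (a) and compactness, $\mathcal S$-transversality is an open condition on linear subspaces. It holds for $\Lambda_\infty$, so $B$ misses a neighbourhood of $\infty$. Hence $B$ is a finite subset of $\mathbb C$.

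Put $\Omega=\mathbb P^1\setminus B$, and consider the manifold
$$I=\{(p,t)\in\mathbb P^n\times\Omega: p\in\Lambda_t\},$$
which is proper over $\Omega$. Stratify $I$ by $A\times\Omega$ and its complement, and stratify $\mathbb P^n\times\Omega$ by the sets $S\times\Omega$. All these strata map submersively to $\Omega$. The two stratifications are transverse within each fibre $\mathbb P^n\times\{t\}$, because both $A$ and $\Lambda_t$ are $\mathcal S$-transverse. Hence they are transverse, and the intersections of their strata also map submersively to $\Omega$.

By (F3), each such intersection is a locally trivial bundle over $\Omega$. One of them is $\{(p,t)\in I:p\notin A\cup\bar X\}$, which is the graph of $\lambda$ over $\Omega$. ∎

## 4. Proof of Theorem 1

We prove the following by induction on $k$:

> If $P$ is a good subspace of dimension $k$, then $b_i(P\setminus X)=0$ for all $i<k$.

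For $k=0$ there is nothing to prove. Let $k\ge1$. Take $\ell$, $A$, $\lambda$ and $B$ from Lemma 4, and enlarge $B$ so that $0\in B$. Write
$$N=P\setminus X=\lambda^{-1}(\mathbb C),\qquad N_t=P_t\setminus X=\lambda^{-1}(t).$$
Let $T\subset\mathbb C$ be the union of the segments $[0,b]$ for $b\in B$, and put $E=\lambda^{-1}(\mathbb C\setminus T)$.

**Over the tree.** The set $T\setminus B$ is a finite disjoint union of open segments. Let $B'$ be the set of their midpoints. The bundle $\lambda$ is trivial over each segment, so $\lambda^{-1}(T\setminus B)$ deformation retracts onto $\bigsqcup_{t\in B'}N_t$.

On $N$, the map $\lambda$ is the restriction of the nonconstant affine function $\ell|_P$ to an open set, so it is a submersion. We may therefore apply (1) twice. First remove $\lambda^{-1}(B)$, which has codimension $2$. Then remove $\lambda^{-1}(T\setminus B)$, which has codimension $1$ and is closed in what remains. This gives
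$$b_i(N)\le b_i(E)+\sum_{t\in B'}b_{i-1}(N_t)+\sum_{t\in B}b_{i-2}(N_t).\tag{3}$$
Every $P_t$ is good and has dimension $k-1$. So for $i<k$ both sums vanish by induction.

**Off the tree.** In the coordinate $s=1/t$, the set $D=\mathbb P^1\setminus T$ is an open subset of $\mathbb C$ that is star-shaped about $s=0$. So the bundle $\lambda$ is trivial over $D$. Its fibre is the smooth affine variety $\Phi=\lambda^{-1}(\infty)=P_\infty\setminus(A\cup\bar X)$. Removing the fibre over $\infty$, we get
$$E\cong\Phi\times(D\setminus\{\infty\})\simeq\Phi\times S^1.$$

For $y\in\Phi$ and small $\varepsilon$, the circle $\{y\}\times\{|s|=\varepsilon\}$ lies in a small ball about the point $y\in H\setminus\bar X$. In this ball $s=x_0/\ell$ is a local equation of $H$, and it winds once along the circle. So the circle is a meridian at infinity. Since $\Phi$ has the homotopy type of a finite complex, Lemma 3 gives $b_i(E)=0$ for all $i$. By (3), the induction is complete.

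**Conclusion.** Taking $P=\mathbb C^n$ gives $b_i(M)=0$ for $i<n$. By (F2), $M$ has the homotopy type of a finite complex of dimension at most $n$, so $b_i(M)=0$ for $i>n$. Applying (F1) to the cellular chain complex gives
$$\chi(M)=\sum_i(-1)^ib_i(M)=(-1)^nb_n(M).\qquad∎$$

## 5. Proof of Theorem 2

For a map $Y\to M$, let $\widetilde Y$ be the pullback of the covering $\widetilde M\to M$, and put
$$\tilde b_i(Y)=\dim_{\mathcal N\widetilde\Gamma}H_i(\widetilde Y;\mathcal N\widetilde\Gamma).$$
Inequalities (1), (2) and (3) used only homotopy invariance, excision, exact sequences of pairs and (F1). They therefore hold for $\tilde b_i$ as well.

Since $\phi(\mu)=\pm d\ne0$, the pullback of the covering to a meridian at infinity consists of $d$ lines. So this circle has $\tilde b_0=d$, and $\tilde b_i=0$ for $i\neq0$. By (2), $\tilde b_i(E)$ is finite for all $i$. Induction using (3) now gives $\tilde b_i(P\setminus X)<\infty$ for every good $P$ and every $i<\dim P$. Take $P=\mathbb C^n$. ∎
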